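# Valuations on star bodies beyond continuity: the sharp Baire class for integral representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villanueva, and then Tradacete and Villanueva, proved that radially continuous valuations on star bodies are integrals of a function of the radial function. We classify all valuations of the first Baire class, with or without rotation invariance. This includes all semicontinuous valuations. The Baire class is optimal: there is a positive, bounded, rotation invariant valuation of the second Baire class with no such representation. Nevertheless, every Borel valuation has an integral representation on a comeager set of star bodies.

## 1. Introduction

Let $n\ge2$. A *star body* $K\subset\mathbb R^n$ is determined by its continuous radial function $\rho_K:S^{n-1}\to[0,\infty)$. The space $\mathcal S_0^n$ of star bodies carries the radial metric $\|\rho_K-\rho_L\|_\infty$. A map $V:\mathcal S_0^n\to\mathbb R$ is a *valuation* if
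$$V(K\cup L)+V(K\cap L)=V(K)+V(L).$$
We write $\sigma$ for the uniform probability measure on $S^{n-1}$ and $B^n$ for the unit ball. Rotation invariance refers to $SO(n)$.

### Previous results

Following Klain's work on $L^n$-stars [Kl], Villanueva [V] proved that every continuous rotation invariant valuation with $V\ge0$ and $V(\{0\})=0$ has the form
$$V(K)=\int_{S^{n-1}}\theta(\rho_K)\,d\sigma \tag{1}$$
with $\theta$ continuous. Tradacete and Villanueva removed the positivity and the normalization [TV1]. They then removed the invariance [TV2]: the continuous valuations are the functionals $\int k(x,\rho_K(x))\,d\mu(x)$, where $\mu$ is a finite measure and $k$ is a suitably dominated Carathéodory function. There are extensions to Banach lattices [TV3] and, by Ibáñez-Marcos, Ludwig, Tradacete and Villanueva, to weak\* continuous measure-valued valuations [ILTV].

All these results assume continuity. To my knowledge, [TV2] is the strongest known classification of real valuations on $\mathcal S_0^n$. Weakening continuity has been studied for valuations on convex bodies; see [ITV]. Semicontinuous local functionals on $L^p$ were treated by Buttazzo and Dal Maso [BD], in a setting where the underlying measure and the localization to measurable sets are given in advance.

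### New results

A real function on a metric space is of *class one* if it is the pointwise limit of a sequence of continuous functions. It is of *class two* if it is the pointwise limit of a sequence of class one functions. Every real-valued semicontinuous function is of class one. When we speak of a class one valuation, the approximating functions are not assumed to be valuations.

**Theorem A.** *A map $V:\mathcal S_0^n\to\mathbb R$ is a rotation invariant valuation of class one if and only if (1) holds for all $K$, with $\theta:[0,\infty)\to\mathbb R$ locally bounded and of class one. In this case $\theta(t)=V(tB^n)$. Moreover, $V$ is lower semicontinuous, upper semicontinuous or continuous if and only if $\theta$ is.*

Thus a rotation invariant class one valuation that is continuous on centered balls is continuous everywhere. If it is homogeneous of degree $q>0$, it is a multiple of the dual volume $\int\rho_K^q\,d\sigma$. Discontinuous examples covered by the theorem include $\sigma(K\cap S^{n-1})$ and the solid angle $\sigma\{\rho_K>0\}$.

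Theorem A will follow from a classification that needs no symmetry. Let $X$ be a nonempty compact metric space and $I\subset\mathbb R$ a nondegenerate interval. Give $\mathcal C=C(X,I)$ the uniform metric. A valuation on $\mathcal C$ is a real function satisfying
$$V(f\vee g)+V(f\wedge g)=V(f)+V(g).$$
Star bodies are the case $X=S^{n-1}$, $I=[0,\infty)$.

A *kernel* is a Borel function $k:X\times I\to\mathbb R$.

- It is *Carathéodory* if every $k(x,\cdot)$ is continuous.
- It belongs to $\mathcal K_1$ if it is the pointwise limit of a sequence of Carathéodory kernels.
- It is *$\mu$-dominated* if for every compact $J\subset I$ there is a Borel function $G_J:X\to[0,\infty]$, $\mu$-integrable over the complement of some finite set, with $|k(x,t)|\le G_J(x)$ on $X\times J$.

**Theorem B.** *For $V:C(X,I)\to\mathbb R$ the following are equivalent.*

1. *$V$ is a valuation of class one.*
2. *There are a finite Borel measure $\mu$ on $X$ and a $\mu$-dominated $k\in\mathcal K_1$ such that, for all $f\in C(X,I)$,*
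$$V(f)=\int_X k(x,f(x))\,d\mu(x). \tag{2}$$
3. *$V$ is the pointwise limit of a sequence of continuous valuations.*

*Such a $V$ is lower semicontinuous, upper semicontinuous or continuous if and only if $k$ can be chosen so that every $k(x,\cdot)$ has that property.*

The finite exceptional set in the definition of domination is necessary. The valuation equal to $1/f(x_0)$ if $f(x_0)>0$, and to $0$ otherwise, is lower semicontinuous and unbounded on $C(X,[0,1])$.

The continuous case of Theorem B recovers the representation of valuations on star bodies from [V, TV1, TV2]. Our proof does not use those theorems.

The next two theorems describe what happens above class one.

**Theorem C.** *For every Borel valuation $V$ on $C(X,I)$ there are a finite measure $\mu$ and a $\mu$-dominated kernel $k$ such that (2) holds on a comeager subset of $C(X,I)$.*

*Every rotation invariant Borel valuation on $\mathcal S_0^n$ is bounded on bounded sets. It satisfies (1) on a comeager subset of $\mathcal S_0^n$, for some locally bounded upper semicontinuous $\theta$.*

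**Theorem D.** *There is a rotation invariant valuation $W:\mathcal S_0^n\to[0,1]$ of class two, with $W(tB^n)=0$ for all $t\ge0$, that is not of the form (2) for any finite measure $\mu$ and any $\mu$-dominated kernel. Nor is it of the form (1).*

### Method and credits

The known proofs use continuity to pass from step functions to arbitrary functions, and this step is unavailable here. We first obtain a control measure and a local density from Borel measurability alone. We then construct the kernel by a measurable version of Baire's classical exhaustion argument.

The definition of the control measure adapts the one in [V]. The use of a local density follows [TV2] and Drewnowski–Orlicz [DO]. Lemma 1 is a variant of Christensen's theorem on Borel measurable finitely additive measures [C]. I recall the level set device behind Theorem D from the literature on local operators that are not superposition operators (compare [BD]), and claim no novelty for the device itself.

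## 2. Conventions and standard tools

Fix $t_*\in I$ and compact intervals $J_1\subset J_2\subset\cdots\subset I$ containing $t_*$, such that every compact subset of $I$ lies in one of them. In Sections 3–6, $J$ denotes one of these intervals.

Let $\mathcal B_J$ be the set of Borel maps $X\to J$, and let $\mathcal B=\bigcup_J\mathcal B_J$. The norm $\|\cdot\|$ is always the supremum over all of $X$. Numbers are identified with constant functions. Fix a countable base $\mathcal Q=\{Q_1,Q_2,\dots\}$ of $I$ consisting of nonempty relatively open intervals with compact closure in $I$.

Besides the theorems of Lusin and Tietze, we use the following facts. Here $\mu$ is a finite Borel measure on $X$.

**(T1) Category** [Ke, §§8, 24]. On a nonempty Polish space, a class one function has a point of continuity. Borel sets have the Baire property, and a Borel function has continuous restriction to some comeager set. Preimages of comeager sets under continuous open maps are comeager. A comeager subset of a product of two Polish spaces has comeager many comeager sections (Kuratowski–Ulam).

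**(T2) Extension** [D]. If $P\subset X$ is nonempty and closed, there is a linear map $E:C(P)\to C(X)$ with $(Eu)|_P=u$ and $\min u\le Eu\le\max u$.

**(T3) Selection** [Ke, 18.1, 21.10]. If $Y$ is Polish and $S\subset X\times Y$ is Borel, then the projection of $S$ to $X$ is $\mu$-measurable. It contains a Borel set $A$ of the same measure on which there is a Borel map $s:A\to Y$ with $(x,s(x))\in S$.

**(T4) Essential suprema.** Every nonempty family of Borel functions on $X$ has a countable subfamily whose supremum dominates each member of the family $\mu$-almost everywhere.

## 3. The density of a Borel valuation

In this section $V$ is a Borel measurable valuation on $\mathcal C$.

If the unordered pairs $\{f(x),g(x)\}$ and $\{f'(x),g'(x)\}$ coincide for every $x$, then the two pairs of functions have the same maximum and minimum. Hence
$$V(f)+V(g)=V(f')+V(g'). \tag{3}$$
In particular, if $f,g,h\in\mathcal C$ and $h=g$ on $\{f\ne g\}$, then $h+f-g\in\mathcal C$ and
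$$V(f)-V(g)=V(h+f-g)-V(h). \tag{4}$$

**Lemma 1.** *Let $f\in\mathcal C$ and $u_j\in C(X)$. Suppose that $f+u_j\in\mathcal C$, that $\|u_j\|\to0$, and that the sets $\{u_j\ne0\}$ are pairwise disjoint. Then*
$$V(f+u_j)\to V(f),\qquad V\Big(f+\sum_{j\le N}u_j\Big)\to V\Big(f+\sum_{j}u_j\Big).$$

*Proof.* For $A\subset\mathbb N$ put
$$\nu(A)=V\Big(f+\sum_{j\in A}u_j\Big)-V(f).$$
The sum depends continuously on $A\in\mathcal P(\mathbb N)=\{0,1\}^{\mathbb N}$, so $\nu$ is Borel. By (3), $\nu$ is finitely additive.

Let $\varepsilon>0$. One of the sets $\{|\nu-r|\le\varepsilon\}$, $r\in\mathbb Q$, is nonmeager, and hence comeager in a basic open set. That open set prescribes $A\cap\{1,\dots,N\}$ for some $N$. Put $T=\{N+1,N+2,\dots\}$. By additivity there are $c\in\mathbb R$ and a comeager set $\mathcal G\subset\mathcal P(T)$ on which $|\nu-c|\le\varepsilon$.

Fix any $B\subset T$. A point of the compact space $\{1,2,3\}^B\times\mathcal P(T\setminus B)$ consists of a partition $B=B_1\sqcup B_2\sqcup B_3$ and a set $D\subset T\setminus B$. Consider the six maps from this space to $\mathcal P(T)$ given by
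$$D\cup B_i,\qquad D\cup(B\setminus B_i)\qquad(i=1,2,3).$$
Each is a product of surjections between finite discrete spaces, so it is continuous and open. By (T1), some point is sent into $\mathcal G$ by all six maps. By additivity,
$$\nu(B)=\sum_{i=1}^3\big[\nu(D\cup(B\setminus B_i))-\nu(D\cup B_i)\big].$$
Thus $|\nu(B)|\le6\varepsilon$ for every $B\subset T$. Apply this to singletons and to tails. ∎

Fix $J$. For open $U\subset X$ define
$$\omega_J(U)=\sup\{|V(f)-V(g)|:\ f,g\in C(X,J),\ \operatorname{supp}(f-g)\subset U\}\in[0,\infty].$$
For arbitrary $A\subset X$ put $\omega_J(A)=\inf\{\omega_J(U):U\supset A\text{ open}\}$.

**Lemma 2.** *The function $\omega_J$ is a measure on the Borel sets. The set $F_J=\{x:\omega_J(\{x\})=\infty\}$ is finite, and $\omega_J(X\setminus F_J)<\infty$. For $f,g\in C(X,J)$,*
$$|V(f)-V(g)|\le2\,\omega_J\{f\ne g\}. \tag{5}$$

*Proof.* Write $\omega=\omega_J$ and $F=F_J$.

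*Step 1: $\omega$ is a measure.* Suppose $\operatorname{supp}(f-g)\subset\bigcup_iU_i$ with $U_i$ open. By compactness there are continuous $\varphi_1,\dots,\varphi_m\ge0$ with $\operatorname{supp}\varphi_i\subset U_i$, whose sum is at most $1$ and equals $1$ on $\operatorname{supp}(f-g)$. Telescoping along the functions $g+(\varphi_1+\dots+\varphi_i)(f-g)$ gives $|V(f)-V(g)|\le\sum_i\omega(U_i)$. So $\omega$ is countably subadditive on open sets, and therefore is an outer measure.

Next let $U_1,U_2$ be disjoint open sets. Take $f_i,g_i\in C(X,J)$ with $u_i=f_i-g_i$ supported in $U_i$, ordered so that $V(f_i)\ge V(g_i)$. By Tietze's theorem, some $h\in C(X,J)$ equals $g_i$ on $\operatorname{supp}u_i$ for $i=1,2$. Two applications of (4) give
$$V(h+u_1+u_2)-V(h)=\sum_{i=1}^2\big(V(f_i)-V(g_i)\big).$$
Hence $\omega(U_1\cup U_2)\ge\omega(U_1)+\omega(U_2)$. It follows that $\omega$ is additive on sets at positive distance. By Carathéodory's criterion it is a measure on the Borel sets.

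*Step 2: there are no pairwise disjoint open sets $U_j$, $j\ge 1$, with $\omega(U_j)>j$.* Suppose there are. Choose $f_j,g_j\in C(X,J)$ with $\operatorname{supp}(f_j-g_j)\subset U_j$ and $|V(f_j)-V(g_j)|>j$.

Divide $J$ into $j$ equal intervals $[t_{i-1},t_i]$, and put $T_if=(f\wedge t_i)\vee t_{i-1}$. The valuation identity gives
$$V(f\wedge t_i)-V(f\wedge t_{i-1})=V(T_if)-V(t_{i-1}).$$
Summing over $i$, we obtain
$$V(f_j)-V(g_j)=\sum_{i=1}^j\big(V(T_if_j)-V(T_ig_j)\big).$$
After replacing $(f_j,g_j)$ by a suitable pair $(T_if_j,T_ig_j)$, both functions take values in one interval of length $|J|/j$, and $|V(f_j)-V(g_j)|>1$. Their difference is still supported in $U_j$. Passing to a subsequence, we may assume that $f_j$ and $g_j$ converge uniformly to a constant $t\in J$.

Choose continuous $\varphi_j:X\to[0,1]$, supported in $U_j$ and equal to $1$ on $\operatorname{supp}(f_j-g_j)$. Put $u_j=\varphi_j(f_j-t)$ and $v_j=\varphi_j(g_j-t)$. By (4),
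$$|V(t+u_j)-V(t+v_j)|=|V(f_j)-V(g_j)|>1.$$
But both $V(t+u_j)$ and $V(t+v_j)$ tend to $V(t)$ by Lemma 1. This is a contradiction.

*Step 3: finiteness.* An infinite subset of a metric space meets every member of some infinite sequence of disjoint open sets. So $F$ is finite by Step 2.

Every point outside $F$ has a neighborhood of finite measure, so $\omega$ is finite on compact subsets of $X\setminus F$. Suppose $\omega(X\setminus F)=\infty$. Then $F\ne\emptyset$, and $\omega\{0<\operatorname{dist}(\cdot,F)<r\}=\infty$ for every $r>0$. We can therefore choose $r_1>r_2>\dots>0$ with
$$\omega\{r_{j+1}<\operatorname{dist}(\cdot,F)<r_j\}>j,$$
contrary to Step 2.

*Step 4: proof of (5).* Let $u=f-g$ and assume $a=\|u\|>0$. For $j\ge1$ let $\psi_j$ be the piecewise linear hat function that equals $1$ at $2^{1-j}a$ and vanishes outside $(2^{-j}a,2^{2-j}a)$. Then $\sum_j\psi_j=1$ on $(0,a]$.

The functions $u_j=u\,\psi_j(|u|)$ have sum $u$, tend uniformly to $0$, and have supports contained in $\{u\ne0\}$. The sets $\{u_j\neq0\}$ with $j$ odd are pairwise disjoint, and so are those with $j$ even. Adding any subseries of $\sum u_j$ to $g$ gives a function lying pointwise between $g$ and $f$.

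Let $v=\sum_{j\text{ odd}}u_j$. Each finite partial sum $v'$ of this series satisfies $|V(g+v')-V(g)|\le\omega\{u\ne0\}$. By Lemma 1,
$$|V(g+v)-V(g)|\le\omega\{u\ne0\}.$$
The same argument, starting at $g+v$ and using the even indices, gives $|V(f)-V(g+v)|\le\omega\{u\ne0\}$. ∎

**Proposition 3.** *There are a finite nonzero Borel measure $\mu$, constants $C_J$, and an extension of $V$ to $\mathcal B$ that is uniformly continuous on each $\mathcal B_J$ for the pseudometric $d(f,g)=\mu\{f\ne g\}$. Moreover, to each $f\in\mathcal B$ one can assign an integrable Borel function $\Phi(f):X\to\mathbb R$ such that:*

- *(a) $V(f)=\int\Phi(f)\,d\mu$;*
- *(b) $\Phi(f)=\Phi(g)$ almost everywhere on $\{f=g\}$;*
- *(c) $|\Phi(f)|\le C_J$ almost everywhere on $X\setminus F_J$, for $f\in\mathcal B_J$.*

*If $X=S^{n-1}$ and $V$ is rotation invariant, then every $F_J$ is empty and one can take $\mu=\sigma$. In that case*

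- *(d) $\Phi(f\circ\gamma)=\Phi(f)\circ\gamma$ almost everywhere, for each $\gamma\in SO(n)$.*

*Proof.* Put
$$\mu_m=\omega_{J_m}|_{X\setminus F_{J_m}}+\sum_{x\in F_{J_m}}\delta_x,\qquad \mu=\sum_m\frac{2^{-m}\mu_m}{1+\mu_m(X)}.$$
If this measure is zero, replace it by any probability measure.

In the invariant case $\omega_J$ is rotation invariant. The finite invariant set $F_J$ is then empty, since $n\ge2$. So $\omega_J$ is a finite multiple of $\sigma$, and we take $\mu=\sigma$ instead.

In both cases each point of $F_J$ has positive $\mu$-measure. By (5) there are constants $C_J'$ with
$$|V(f)-V(g)|\le C_J'\,d(f,g)\quad\text{whenever }f=g\text{ on }F_J, \tag{6}$$
for $f,g\in C(X,J)$. The condition $f=g$ on $F_J$ holds automatically when $d(f,g)$ is small. Hence $V$ is uniformly $d$-continuous on $C(X,J)$.

By the theorems of Lusin and Tietze, $C(X,J)$ is $d$-dense in $\mathcal B_J$. So $V$ has a unique $d$-continuous extension to $\mathcal B_J$, and this extension is uniformly continuous. By uniqueness the extensions for different $J$ are compatible. The valuation identity, inequality (6), and rotation invariance (when assumed) pass to the limit.

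For $f\in\mathcal B$ and Borel $A\subset X$, let $f_A$ equal $f$ on $A$ and $t_*$ elsewhere. By (3), the set function
$$\nu_f(A)=V(f_A)-V(t_*)$$
is finitely additive. By $d$-continuity, $\nu_f(A)\to0$ as $\mu(A)\to0$. So $\nu_f$ is a finite signed measure, absolutely continuous with respect to $\mu$. Put
$$\Phi(f)=\frac{d\nu_f}{d\mu}+\frac{V(t_*)}{\mu(X)}.$$
Property (a) is immediate. Property (b) holds because $f_A=g_A$ for $A\subset\{f=g\}$. Property (c) follows from (6). Property (d) follows from $(f\circ\gamma)_{\gamma^{-1}A}=f_A\circ\gamma$. ∎

We keep this $\mu$, this extension and this $\Phi$ from now on. Three further lemmas will be used repeatedly.

**Lemma 4.** *Let $f,g_1,g_2,\ldots\in\mathcal B$, let $D_i\subset X$ be Borel, and let $\eta>0$. Suppose that $|V(h)-V(f)|\le\eta$ whenever $A_i\subset D_i$, $1\le i\le m$, are finitely many disjoint Borel sets and $h$ equals $g_i$ on $A_i$ and $f$ elsewhere. Then*
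$$\int\sup_i\mathbf 1_{D_i}|\Phi(g_i)-\Phi(f)|\,d\mu\le2\eta.$$

*Proof.* Put $w=\max_{i\le m}\mathbf 1_{D_i}(\Phi(g_i)-\Phi(f))^+$. Let $A_i$ be the set where $w>0$ and $i$ is the first index attaining the maximum. For the corresponding $h$, properties (a) and (b) give
$$\int w\,d\mu=V(h)-V(f)\le\eta.$$
The negative parts are handled in the same way. Add the two estimates and let $m\to\infty$. ∎

**Lemma 5.** *For countable $\mathcal D\subset\mathcal B_J$ and $\eta>0$ there is a map $T:\mathcal D\to C(X,J)$ with*
$$\|Tf-Tg\|\le\|f-g\|,\qquad|V(Tf)-V(f)|\le\eta.$$

*Proof.* By Lusin's theorem there is a nonempty compact $P\subset X$, with $\mu(X\setminus P)$ as small as we wish, such that $f|_P$ is continuous for every $f\in\mathcal D$. Put $Tf=E(f|_P)$ with $E$ from (T2). This map does not increase distances, and $d(Tf,f)\le\mu(X\setminus P)$. The uniform $d$-continuity of $V$ finishes the proof. ∎

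**Lemma 6.** *Let $S\subset X\times I$ be Borel. If $\mu\{x:(x,f(x))\in S\}=0$ for every $f\in\mathcal B$, then $S\subset N\times I$ for a Borel null set $N$.*

*Proof.* Otherwise some $S\cap(X\times J)$ has a projection of positive measure. A selection from (T3), extended by $t_*$, contradicts the hypothesis. ∎

## 4. The kernel of a class one valuation

A *box* is a set $A\times Q$ with $A\subset X$ Borel and $Q\in\mathcal Q$. Let $\mathcal O$ be the family of countable unions of boxes. The class $\mathcal K_1$ is a vector space, and it is stable under multiplication by $\mathbf 1_A(x)$ for Borel $A$. We need two more closure properties.

**Lemma 7.** *(i) If $O_j\in\mathcal O$ and $k_j\in\mathcal K_1$, then the kernel equal to $k_j$ on $O_j\setminus\bigcup_{i<j}O_i$, and to $0$ outside $\bigcup_jO_j$, belongs to $\mathcal K_1$.*

*(ii) $\mathcal K_1$ is closed under uniform limits.*

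*Proof.* (i) For $O=\bigcup_l(A_l\times Q'_l)\in\mathcal O$ consider the Carathéodory kernels
$$\chi_m(x,t)=\max_{l\le m}\mathbf 1_{A_l}(x)\min\{1,m\operatorname{dist}(t,I\setminus Q'_l)\},$$
where $\operatorname{dist}(t,\emptyset)=\infty$. They vanish outside $O$, and at each point of $O$ they equal $1$ for all large $m$.

Let $\chi_{j,m}$ be these kernels for $O_j$, and choose Carathéodory kernels $k_{j,m}\to k_j$. As $m\to\infty$, the Carathéodory kernels
$$\sum_{j\le m}k_{j,m}\,\chi_{j,m}\prod_{i<j}(1-\chi_{i,m})$$
converge pointwise to the required kernel.

(ii) A uniform limit can be written as $e_0+\sum_{p\ge1}e_p$ with all $e_p\in\mathcal K_1$ and $|e_p|\le2^{-p}$ for $p\ge1$. Choose Carathéodory kernels $e_{p,m}\to e_p$, truncated so that $|e_{p,m}|\le2^{-p}$ for $p\geq1$. Then $\sum_{p\le m}e_{p,m}\to\sum_pe_p$ pointwise. ∎

For the rest of this section $V$ is a valuation of class one. It is Borel, so Section 3 applies.

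**Lemma 8.** *For every nonempty $\mathcal S\subset\mathcal B_J$ and every $\eta>0$ there are $f\in\mathcal S$ and $\delta>0$ such that $|V(g)-V(f)|\le\eta$ for all $g\in\mathcal S$ with $\|g-f\|<\delta$.*

*Proof.* Otherwise every $f\in\mathcal S$ is the uniform limit of a sequence $g_j\in\mathcal S$ with $|V(g_j)-V(f)|>\eta$. Start from one element and repeatedly adjoin such sequences. This produces a nonempty countable $\mathcal D\subset\mathcal S$ with the same property.

Take $T$ from Lemma 5 with error $\eta/8$. By (T1), the restriction of $V$ to the closure of $T\mathcal D$ in $C(X,J)$ has a point of continuity. So $V$ has oscillation at most $\eta/2$ on some nonempty relatively open subset of that closure. This subset contains $Tf$ for some $f\in\mathcal D$. It therefore contains $Tg$ for all $g\in\mathcal D$ close enough to $f$. For these $g$ we get $|V(g)-V(f)|\le3\eta/4$, a contradiction. ∎

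The next proposition is the main step.

**Proposition 9.** *For every $\varepsilon>0$ there is $k\in\mathcal K_1$ such that, for every $f\in\mathcal B$,*
$$|\Phi(f)(x)-k(x,f(x))|\le\varepsilon \tag{7}$$
*for almost every $x$.*

*Proof.* Call $O\in\mathcal O$ *good* if there is $k\in\mathcal K_1$ such that, for every $f\in\mathcal B$, inequality (7) holds almost everywhere on $\{x:(x,f(x))\in O\}$. The empty set is good. By Lemma 7(i), countable unions of good sets are good.

Define
$$\kappa(O)=\sum_i2^{-i}\mu\{x:\{x\}\times Q_i\subset O\}.$$
The sets appearing here are complements of projections of Borel sets, so they are measurable by (T3). The function $\kappa$ is bounded and increasing. Taking the union of a maximizing sequence, we obtain a good set $O$ that maximizes $\kappa$ among good sets.

Put $Z_x=\{t\in I:(x,t)\notin O\}$. It suffices to show that $Z_x=\emptyset$ for almost every $x$.

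Suppose not. By (T3) there are $Q\in\mathcal Q$ and a Borel set $A$ with $\mu(A)>0$ such that
$$\mathcal S=\{g\in\mathcal B:\ g(x)\in Z_x\cap Q\text{ for }x\in A,\quad g=t_*\text{ off }A\}$$
is nonempty. This set lies in some $\mathcal B_J$. Apply Lemma 8 with $\eta=\varepsilon\mu(A)/8$ to obtain $f$ and $\delta$, and put
$$\mathcal N=\{g\in\mathcal S:\|g-f\|<\delta\}.$$

Patching finitely many members of $\mathcal N$ along a Borel partition gives a member of $\mathcal N$. Hence (T4) and Lemma 4, with $D_i=X$, give a Borel function $s\ge0$ such that $\int s\,d\mu\le\varepsilon\mu(A)/4$ and
$$|\Phi(g)-\Phi(f)|\le s\quad\text{almost everywhere, for each }g\in\mathcal N.$$
In particular, $\{x\in A:s(x)\le\varepsilon/2\}$ has positive measure. Since $\mathcal Q$ and $\mathbb Q$ are countable, we can find a Borel set $A'\subset A$ of positive measure, an interval $Q'\in\mathcal Q$ contained in $Q$ and of length less than $\delta$, and $c\in\mathbb Q$, such that
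$$s\le\varepsilon/2,\qquad f\in Q',\qquad|\Phi(f)-c|\le\varepsilon/2\qquad\text{on }A'.$$

We claim that $O'=O\cup(A'\times Q')$ is good. Use the kernel of $O$ on $O$, the constant $c$ on $O'\setminus O$, and $0$ elsewhere. This kernel lies in $\mathcal K_1$ by Lemma 7(i). Given $h\in\mathcal B$, it remains to check (7) on the Borel set
$$D=\{x\in A':h(x)\in Z_x\cap Q'\}.$$
The function $g$ equal to $h$ on $D$ and to $f$ elsewhere belongs to $\mathcal N$. By (b), almost everywhere on $D$,
$$|\Phi(h)-c|=|\Phi(g)-c|\le s+\varepsilon/2\le\varepsilon.$$
This proves the claim.

For $x\in A'$, the set $\{x\}\times Q'$ is contained in $O'$. It is not contained in $O$, because $f(x)\in Z_x\cap Q'$. Thus $\kappa(O')>\kappa(O)$, a contradiction. ∎

**Corollary 10.** *There is $k\in\mathcal K_1$, with $|k|\le C_J$ on $(X\setminus F_J)\times J$ for every $J$, such that (2) holds for all $f\in\mathcal B$.*

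*Proof.* Take $k_m$ from Proposition 9 with $\varepsilon=2^{-m}$. By Lemma 6 there is a Borel null set $N$ such that $|k_m-k_{m+1}|\le2^{1-m}$ outside $N\times I$, for all $m$. Set every $k_m$ equal to $0$ on $N\times I$. The sequence then converges uniformly, and its limit $k$ lies in $\mathcal K_1$ by Lemma 7(ii).

For every $f\in\mathcal B$ we have $\Phi(f)(x)=k(x,f(x))$ almost everywhere, so (a) gives (2). By (c) and Lemma 6, the stated bounds hold for all $x$ outside one further Borel null set. Set $k(x,\cdot)=0$ on that set. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem B.** Corollary 10 shows that statement 1 implies statement 2. Statement 3 implies statement 1 because the valuation identity passes to pointwise limits.

Assume statement 2, and choose Carathéodory kernels $k_j\to k$. Let $(\psi_m)$ be a locally finite continuous partition of unity on $I$ with compact supports. Let $G_m$ be a dominating function for $k$ on $X\times\operatorname{supp}\psi_m$. Put
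$$M_j(x,t)=\sum_m\psi_m(t)\min\{j,G_m(x)\},\qquad\tilde k_j=(k_j\wedge M_j)\vee(-M_j).$$
Each $\tilde k_j$ is a bounded Carathéodory kernel. So $V_j(f)=\int\tilde k_j(x,f(x))\,d\mu$ is a continuous valuation. Since $\lim_jM_j\ge|k|$, we have $\tilde k_j\to k$ pointwise.

For fixed $f\in\mathcal C$, only finitely many $\psi_m$ are nonzero somewhere on $f(X)$. Hence, outside a finite set, the functions $\tilde k_j(x,f(x))$ have a common integrable majorant. Dominated convergence outside that set, and pointwise convergence on it, give $V_j(f)\to V(f)$. This proves statement 3.

We turn to semicontinuity. A convergent sequence in $\mathcal C$, together with its limit, takes values in one compact subset of $I$. So if every $k(x,\cdot)$ is lower semicontinuous, then $V$ is lower semicontinuous by Fatou's lemma, the finitely many exceptional points being treated separately.

Conversely, let $V$ be lower semicontinuous and take $k$ from Corollary 10. For an interval $J$ and $p\in\mathbb N$, consider the Borel set of all $(x,t,t_1,t_2,\dots)\in X\times J\times J^{\mathbb N}$ such that
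$$|t_j-t|\le1/j\quad\text{and}\quad k(x,t_j)\le k(x,t)-1/p\qquad\text{for all }j.$$
Suppose that its projection to $X$ has measure $a>0$. By (T3), extending the selections by $t_*$, we get $f,f_j\in\mathcal B_J$ with
$$\|f_j-f\|\le1/j,\qquad V(f_j)\le V(f)-a/p.$$
Lemma 5, with error $a/(4p)$, gives $Tf_j\to Tf$ in $\mathcal C$ and $V(Tf_j)\le V(Tf)-a/(2p)$. This contradicts lower semicontinuity.

These countably many projections are therefore null. They cover every $x$ for which $k(x,\cdot)$ is not lower semicontinuous. Set $k(x,\cdot)=0$ on a Borel null set containing them.

Reversing the inequalities handles upper semicontinuity. Applying both arguments to the same kernel handles continuity. ∎

**Proof of Theorem A.** Let $V$ be a rotation invariant valuation of class one. By Proposition 3 and Corollary 10, formula (2) holds with $\mu=\sigma$ and with $k$ bounded on each $S^{n-1}\times J$. For $\gamma\in SO(n)$,
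$$V(f)=V(f\circ\gamma^{-1})=\int k(\gamma x,f(x))\,d\sigma(x).$$
Average over $\gamma$ with respect to Haar probability measure and apply Fubini's theorem. This gives (1) with
$$\theta(t)=\int k(y,t)\,d\sigma(y)=V(tB^n).$$
The first expression shows that $\theta$ is locally bounded. The second shows that it is of class one, and that it inherits semicontinuity or continuity from $V$.

Conversely, a locally bounded class one function $\theta$ defines a $\sigma$-dominated kernel $k(x,t)=\theta(t)$ in $\mathcal K_1$. The functional (1) is rotation invariant, and Theorem B gives the remaining assertions. ∎

The same proof works with $I=(0,\infty)$, that is, for star bodies containing the origin in their interior.

## 6. Proof of Theorem C

Let $V$ be a Borel valuation, with $\mu$ and $\Phi$ from Proposition 3. In the invariant case, (a) and (c) show that $V$ is bounded on bounded sets.

The set $\mathcal U=C(X,\operatorname{int}I)$ is open and convex in $C(X)$, and it is dense in $\mathcal C$. By (T1), choose a comeager $\mathcal G\subset\mathcal U$ such that $V|_{\mathcal G}$ is continuous.

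*Step 1: generic sequences.* There is a countable family $\Pi$ of finite continuous partitions of unity $(\varphi_0,\dots,\varphi_m)$ on $X$ with the following property. Whenever $P_1,\dots,P_m$ are disjoint compact sets and $U_i\supset P_i$ are open, some member of $\Pi$ satisfies
$$\varphi_i=1\text{ on }P_i,\qquad\operatorname{supp}\varphi_i\subset U_i\qquad(1\le i\le m).$$

To construct $\Pi$, take a countable base of $X$ that contains $\emptyset$ and is closed under finite unions. Consider each finite list of base sets $W_i,W_i'$ with $\overline{W_i}\subset W_i'$ and the $W_i'$ disjoint. For each list choose Urysohn functions $\varphi_i$, equal to $1$ on $\overline{W_i}$ and supported in $W_i'$, and put $\varphi_0=1-\sum_{i\ge1}\varphi_i$.

For each member of $\Pi$, the map
$$(f_0,f_1,\dots)\mapsto\sum_{i=0}^m\varphi_if_i$$
from $\mathcal U\times\mathcal U^{\mathbb N}$ to $\mathcal U$ is continuous. It is also open, since adding the same small function to $f_0,\dots,f_m$ adds that function to the image.

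Let $\Omega$ be the set of sequences for which $f_0\in\mathcal G$, all these sums lie in $\mathcal G$, and $\{f_i:i\ge1\}$ is dense in $\mathcal U$. By (T1), $\Omega$ is comeager. By the Kuratowski–Ulam theorem, we can fix $f_1,f_2,\dots$ such that
$$\mathcal H=\{f\in\mathcal U:(f,f_1,f_2,\dots)\in\Omega\}$$
is comeager.

*Step 2: recovering $\Phi(f)$ from the $\Phi(f_i)$.* For $f\in\mathcal H$ and $\delta>0$ put
$$R_\delta(x)=\sup\{|\Phi(f_i)(x)-\Phi(f)(x)|:\ i\ge1,\ |f_i(x)-f(x)|<\delta\}.$$
We claim that $R_\delta\to0$ almost everywhere as $\delta\downarrow0$.

Given $\eta>0$, choose $\delta$ so that $|V(g)-V(f)|\le\eta$ for all $g\in\mathcal G$ with $\|g-f\|\le\delta$. The sets $D_i=\{|f_i-f|<\delta\}$ are open. Let $A_i\subset D_i$, $1\le i\le m$, be disjoint Borel sets, and let $h$ equal $f_i$ on $A_i$ and $f$ elsewhere.

Choose compact $P_i$ and open $U_i$ with $P_i\subset A_i\subset U_i\subset D_i$. Take a corresponding member of $\Pi$, and put
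$$g=\varphi_0f+\sum_{i=1}^m\varphi_if_i.$$
Then $g\in\mathcal G$ and $\|g-f\|\le\delta$. Also $g=h$ outside $\bigcup_i(U_i\setminus P_i)$. By regularity of $\mu$, this union can be made to have arbitrarily small measure. All these functions lie in one $\mathcal B_J$, independent of the choice of $P_i$ and $U_i$. So $d$-continuity gives $|V(h)-V(f)|\le\eta$.

Lemma 4 now yields $\int R_\delta\,d\mu\le2\eta$. Since $R_\delta$ decreases as $\delta\downarrow0$, the claim follows.

*Step 3: the kernel.* For $Q\in\mathcal Q$ define extended-real Borel functions
$$s_Q(x)=\sup\{\Phi(f_i)(x):f_i(x)\in Q\},\qquad k(x,t)=\inf_{Q\ni t}s_Q(x).$$
For every $x$, the values $f_i(x)$ are dense in $I$.

Let $f\in\mathcal H$, and let $x$ satisfy $R_\delta(x)\to0$. By density, $s_Q(x)\ge\Phi(f)(x)$ for every $Q\ni f(x)$. If such a $Q$ has length less than $\delta$, then also $s_Q(x)\le\Phi(f)(x)+R_\delta(x)$. Thus
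$$\Phi(f)(x)=k(x,f(x))\quad\text{almost everywhere, for each }f\in\mathcal H. \tag{8}$$

By (b) and (c), if $Q\subset J$ then $|s_Q|\le C_J$ almost everywhere off $F_J$. Since $s_Q$ increases with $Q$, the infimum defining $k(x,t)$ can be restricted to intervals inside any given neighborhood of $t$. Every compact subset of $I$ lies in the relative interior of some $J$. So $k$ becomes a $\mu$-dominated kernel once we set $k(x,\cdot)=0$ on one Borel null set and replace any remaining infinite values by $0$. These changes preserve (8). Together with (a), this proves the first assertion.

*Step 4: the invariant case.* Let $\Gamma$ be a countable dense subgroup of $SO(n)$. The function $\inf_{\gamma\in\Gamma}s_Q\circ\gamma$ is $\Gamma$-invariant. Rotations act continuously on $L^1(\sigma)$, so its arctangent is fixed in $L^1(\sigma)$ by all of $SO(n)$. Hence the function equals a constant $c_Q$ almost everywhere.

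We have $c_Q\le s_Q$ almost everywhere. The constants $c_Q$ increase with $Q$, and $|c_Q|\le C_J$ when $Q\subset J$. Therefore
$$\theta(t)=\inf_{Q\ni t}c_Q$$
is locally bounded and upper semicontinuous.

The set of $f$ such that $f\circ\gamma^{-1}\in\mathcal H$ for all $\gamma\in\Gamma$ is comeager. For such an $f$ and each $\gamma\in\Gamma$, property (d) and (8) give
$$\Phi(f)(x)=\Phi(f\circ\gamma^{-1})(\gamma x)\le s_Q(\gamma x)\quad\text{for almost every }x\text{ with }f(x)\in Q.$$
Taking infima over $\gamma$ and $Q$, we obtain, almost everywhere,
$$\Phi(f)(x)\le\theta(f(x))\le\inf_{Q\ni f(x)}s_Q(x)=\Phi(f)(x).$$
Integration gives (1) on this comeager set. ∎

## 7. Proof of Theorem D

For continuous $f:S^{n-1}\to[0,\infty)$, let
$$T_f=\{t:\sigma\{f=t\}>0\},\qquad N(f)=\{x:f(x)\notin T_f\},\qquad W(f)=\sigma(N(f)).$$
The set $T_f$ is countable. The functional $W$ takes values in $[0,1]$, is rotation invariant, and vanishes on constants. It equals $1$ on every function whose level sets are all null.

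*$W$ is a valuation.* We have
$$\{f=g\}\cap\big(N(g)\setminus N(f)\big)\subset g^{-1}(T_f\setminus T_g).$$
The right side is a countable union of null level sets of $g$. By symmetry, $\mathbf 1_{N(f)}=\mathbf 1_{N(g)}$ almost everywhere on $\{f=g\}$. Apply this to compare $f\vee g$ and $f\wedge g$ with $f$ and $g$, separately on $\{f\ge g\}$ and on $\{f<g\}$. We obtain
$$\mathbf 1_{N(f\vee g)}+\mathbf 1_{N(f\wedge g)}=\mathbf 1_{N(f)}+\mathbf 1_{N(g)}\quad\text{almost everywhere}.$$
Integration gives the valuation identity.

*$W$ is of class two.* For $r\in\mathbb N$ put
$$p_r(f,x)=\int\big(1-r|f(x)-f(y)|\big)^+\,d\sigma(y).$$
This is $2r$-Lipschitz in $f$, uniformly in $x$. As $r\to\infty$, it decreases to $\sigma\{y:f(y)=f(x)\}$. By bounded convergence,
$$W(f)=\lim_{j\to\infty}\lim_{r\to\infty}\int\big(1-j\,p_r(f,x)\big)^+\,d\sigma(x).$$
Each integral on the right is continuous in $f$.

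*$W$ has no representation.* Formula (1) would force $\theta(t)=W(t)=0$ for all $t$, whereas $W(2+x_1)=1$.

Suppose that (2) holds for $W$ with a $\mu$-dominated kernel $k$. Let $G$ dominate $k$ on $S^{n-1}\times[0,2]$ and be integrable off a finite set $F$, which we may take to be nonempty. Put $u=\frac12\operatorname{dist}(\cdot,F)$, using Euclidean distance. Then $0\le u\le1$ and $u=0$ on $F$. Each level set of $u$ lies in finitely many hyperplane sections of the sphere, so it is $\sigma$-null. Hence, for $s\in[0,1]$ and $0<\varepsilon\le1$,
$$1=W(s+\varepsilon u)-W(s)=\int_{S^{n-1}\setminus F}\big[k(x,s+\varepsilon u(x))-k(x,s)\big]\,d\mu(x).$$
Integrate over $s\in[0,1]$ and apply Fubini's theorem:
$$1=\int_{S^{n-1}\setminus F}\Big[\int_1^{1+\varepsilon u(x)}k(x,t)\,dt-\int_0^{\varepsilon u(x)}k(x,t)\,dt\Big]d\mu(x)\le2\varepsilon\int_{S^{n-1}\setminus F}G\,d\mu.$$
This is false for small $\varepsilon$. ∎
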